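\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[Landau's criterion for quantum crystals]{Landau's Criterion for Quantum Crystals with Degenerate and Non-Convex Interactions}
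\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landau's criterion requires the energy of every excitation of a translation-invariant quantum system to be at least a fixed multiple of its momentum, uniformly in the volume. We prove it in all dimensions for unpinned anharmonic quantum crystals whose interaction has bounded Hessian and is uniformly convex on average. If the interaction is convex, the criterion holds for every particle mass, even when the harmonic approximation has no sound waves. If it is not convex, the criterion holds for sufficiently light particles. In both cases the lowest excitation energy at momentum $k$ is comparable to $\abs k$ in the whole Brillouin zone. The proof shows that quantum fluctuations make the ground state more log-concave than that of a harmonic crystal, and that this allows every state of non-zero momentum to lower its energy by emitting a phonon.
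\end{abstract}

\maketitle

\section{Introduction}

The joint spectrum of energy and momentum has been a central object of many-body quantum mechanics since Landau's work on superfluidity \cite{Lan41}. Let $\epsilon(k)$ be the lowest excitation energy of a translation-invariant system at total momentum $k$. Landau's criterion is the inequality
\begin{equation*}
    \epsilon(k)\geq v\abs k
\end{equation*}
with a constant $v>0$ that does not depend on the volume. It says that a body moving through the system at a speed below $v$ cannot create excitations.

Upper bounds on $\epsilon(k)$ can be obtained from trial states, as in the work of Feynman \cite{Fey54}. Lower bounds are much harder, because they have to hold for all states. In a gapless system the momentum $k$ can be shared among arbitrarily many excitations of arbitrarily small energy, and one has to control their interaction uniformly in their number. For instance, if a single excitation has energy $\abs k^2$, then $N$ independent ones can carry the momentum $k$ at the cost $\abs k^2/N$.

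For the homogeneous Bose gas, the validity of Landau's criterion in the thermodynamic limit was formulated as a mathematical problem by Cornean, Derezi\'nski and Zi\'n \cite{CDZ09}. The excitation spectrum has been determined for exactly solvable models in one dimension \cite{Lie63} and in the mean-field and Gross--Pitaevskii regimes \cite{Sei11,DN14,BBCS19}, in which the interaction is scaled with the size of the system. Little is known about a fixed interaction in a large volume.

The simplest gapless systems for which the question is non-trivial are unpinned quantum crystals. They are described by the Hamiltonian
\begin{equation*}
    H=-\frac1{2m}\sum_x\Delta_{\phi(x)}+\sum_xV(D\phi(x)),
\end{equation*}
where $\phi(x)\in\R^n$ is the displacement of the particle at the lattice site $x$ and $D$ is the lattice gradient. If $V$ is quadratic, the excitations are free phonons and Landau's criterion can be read off from their dispersion relation.

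If $V$ is uniformly convex, the results of Brascamp and Lieb \cite{BL76} compare the ground state and the spectral gap with those of a harmonic crystal. For log-concave measures, Milman \cite{Mil18} and Bonnefont and Joulin \cite{BJ21} obtained bounds on higher eigenvalues as well, and Matte and M{\o}ller \cite{MM05} analyzed the low-lying spectrum of semiclassical lattice systems with a gap. As far as we know, no volume-independent linear lower bound on $\epsilon(k)$ has been published for an unpinned anharmonic crystal.

Without uniform convexity, it is not even clear what to expect. If $V''(0)=0$, the harmonic approximation has vanishing speed of sound, a situation known as a sonic vacuum \cite{Nes01}. If $V$ is a double well with a local maximum at the origin, the harmonic approximation around the undeformed crystal is unstable.

We show that Landau's criterion holds in both situations. Our standing assumption is that $V''$ is bounded and that $V$ is \emph{convex on average}, which means that its convolution with some compactly supported probability measure is uniformly convex. Suppose that $V$ is convex and $m$ is arbitrary, or that $V$ is arbitrary and $m$ is small. Then
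\begin{equation*}
    v_-\abs k\leq\epsilon(k)\leq v_+\abs k
\end{equation*}
for all momenta $k$, in every dimension, with explicit constants $v_\pm>0$ that do not depend on the volume (Theorem~\ref{thm:main}). There is no restriction on the number of excitations, and neither reflection positivity nor an expansion is used.

The proof has two parts. The first is a spectral consequence of log-concavity. Write the ground state as $e^{-S}$, and let $\Omega$ be the square root of the lattice Laplacian, with symbol $\omega$. We show that if $S''\geq c\Omega$, then for every $k\neq0$ there is a momentum $q\neq0$ with
\begin{equation*}
    \epsilon(k)\geq\epsilon(k-q)+c\,\omega(q).
\end{equation*}
The state of momentum $k-q$ is obtained by differentiating an eigenfunction along a plane wave. This rests on the commutation relation familiar from the work of Bakry and \'Emery \cite{BE85} and Helffer and Sj\"ostrand \cite{HS94}. What we add is to keep track of the momentum. Since the coefficient of $\epsilon(k-q)$ is exactly one, the inequality can be iterated any number of times.

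The second part is to prove $S''\geq c\Omega$ although the potential satisfies no such bound. We express $S''$ as the value of a linear--quadratic stochastic control problem of the type studied by Bismut \cite{Bis76}. Over a short time interval the controlled field hardly changes, so that essentially only the expectation of $V''$ along a diffusion enters. This expectation is positive by a shift estimate in the spirit of Wang \cite{Wan14}. That fluctuations can restore convexity was shown for classical gradient models at high temperature by Cotar, Deuschel and M\"uller \cite{CDM09}, and the stabilizing effect of a small mass is well known for pinned quantum crystals \cite{AKKR09}.

Our results do not settle the problem for the Bose gas. They also do not cover periodic potentials such as that of the quantum rotor model, which are not convex on average, or deep double wells at large mass.

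Section~\ref{sec:prelim} introduces the model and recalls some standard facts. In Section~\ref{sec:spectral} we derive bounds on the energy--momentum spectrum from bounds on the Hessian of $S$ (Theorem~\ref{thm:cone}). These Hessian bounds are proved in Section~\ref{sec:convexity} (Theorem~\ref{thm:hessian}). Section~\ref{sec:landau} contains the main result and some of its consequences.

\section{Preliminaries}\label{sec:prelim}

Here we fix notation and describe the class of interactions. We write $f''$ for the Hessian of a function $f$. Inequalities between symmetric matrices are meant in the sense of quadratic forms, and inequalities for $f''$ are meant pointwise. Inner products are linear in the second argument.

\subsection{Quantum crystals}

Let $d,n\geq1$ and $L\geq2$ be integers and let $\Lambda=(\Z/L\Z)^d$. The center of mass moves freely and decouples, so we take as configuration space the Euclidean space
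\begin{equation*}
    X=\Big\{\phi\colon\Lambda\to\R^n\;\Big|\;\sum_{x\in\Lambda}\phi(x)=0\Big\},\qquad\abs\phi^2=\sum_{x\in\Lambda}\abs{\phi(x)}^2.
\end{equation*}
The symbols $\nabla$ and $\Delta$ denote the gradient and the Laplacian for functions on $X$. The \emph{lattice gradient} is
\begin{equation*}
    D\phi(x)=(\phi(x+e_i)-\phi(x))_{i=1}^d\in\R^{nd}.
\end{equation*}
The operator $\Omega=(D^\ast D)^{1/2}$ is positive definite on $X$. It satisfies $\abs{\Omega u}=\abs{Du}$ and $\norm\Omega\leq b$, where $b=2\sqrt d$.

\begin{definition}\label{def:class}
    Let $0<\kappa\leq K$, $0\leq\nu\leq K$ and $R\geq0$. A function $V\in C^2(\R^{nd})$ is \emph{convex on average} with parameters $(K,\kappa,\nu,R)$ if
    \begin{enumerate}[(i)]
        \item $-\nu\leq V''\leq K$,
        \item there is a probability measure $\pi$ on $\{\zeta\in\R^{nd}:\abs\zeta\leq R\}$ such that
        \begin{equation*}
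            \int V''(\eta+\zeta)\,d\pi(\zeta)\geq\kappa\qquad\text{for all }\eta\in\R^{nd}.
        \end{equation*}
    \end{enumerate}
\end{definition}

\begin{example}\label{ex:flat}
    Let $V$ be convex with bounded Hessian and $V''\geq2\kappa$ outside a compact set. Then $V$ is convex on average with $\nu=0$, as one sees by taking for $\pi$ the uniform distribution on a large ball. Such a potential may vanish identically near the origin.
\end{example}

\begin{example}\label{ex:wells}
    Let $V=V_0+W$, where $V_0''\geq2\kappa$ and $V_0''$, $W'$, $W''$ are bounded. If $\pi$ is obtained by dilating a smooth probability density on the unit ball by the factor $R$, then an integration by parts shows that the $\pi$-average of $W''$ is $O(1/R)$, uniformly in $\eta$. Hence $V$ is convex on average. This covers $\frac12\abs\eta^2+ze^{-\abs\eta^2}$ and $\frac12\abs\eta^2+z\sum_j\cos\eta_j$ for every $z\in\R$.
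\end{example}

Given $V$ as in Definition~\ref{def:class} and a mass $m>0$, let
\begin{equation*}
    U(\phi)=\sum_{x\in\Lambda}V(D\phi(x)),\qquad H=-\frac1{2m}\Delta+U\quad\text{in }L^2(X).
\end{equation*}
We have
\begin{equation}\label{eq:hessU}
    \ip{u,U''(\phi)u}=\sum_{x\in\Lambda}\ip{Du(x),V''(D\phi(x))Du(x)},
\end{equation}
and hence $-\nu\Omega^2\leq U''\leq K\Omega^2$. The function $\int V(\,\cdot+\zeta)\,d\pi(\zeta)$ is uniformly convex and differs from $V$ by $O(1+\abs\eta)$. Therefore $U(\phi)\to\infty$ as $\abs\phi\to\infty$. It follows that $H$ is essentially self-adjoint on $C_c^\infty(X)$ and has compact resolvent, and that its lowest eigenvalue $E_0$ is simple with a strictly positive normalized eigenfunction $\psi$; see \cite[Theorems X.28, XIII.47, XIII.67]{RS}.

\subsection{Momentum}

For $y\in\Lambda$ let $(\tau_y\phi)(x)=\phi(x+y)$. The operators $T_yF=F\circ\tau_y$ form a unitary representation of $\Lambda$ on $L^2(X)$ that commutes with $H$ and fixes $\psi$. Let $\Lambda^\ast=(\frac{2\pi}L\Z/2\pi\Z)^d$. A function $F$ on $X$ has \emph{momentum} $k\in\Lambda^\ast$ if $T_yF=e^{ik\cdot y}F$ for all $y\in\Lambda$. We denote by $\epsilon(k)$ the lowest eigenvalue of $H-E_0$ on the subspace of functions with momentum $k$. Thus $\epsilon(0)=0$.

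Let $f_1,\dots,f_n$ be the standard basis of $\R^n$. The plane waves
\begin{equation*}
    w_{q,a}(x)=\abs\Lambda^{-1/2}e^{iq\cdot x}f_a,\qquad q\in\Lambda^\ast\setminus\{0\},\ 1\leq a\leq n,
\end{equation*}
form an orthonormal basis of the complexification of $X$, and $\Omega w_{q,a}=\omega(q)w_{q,a}$ with
\begin{equation*}
    \omega(q)=\Big(\sum_{j=1}^d\abs{e^{iq_j}-1}^2\Big)^{1/2}.
\end{equation*}
The function $\omega$ is even and vanishes only at $0$. By the triangle inequality,
\begin{equation}\label{eq:subadd}
    \omega(p+q)\leq\omega(p)+\omega(q).
\end{equation}

For a smooth function $F$ on $X$ we write $\partial_{q,a}F$ for its derivative in the direction $w_{q,a}$, where directional derivatives are extended complex linearly in the direction. By Parseval's identity,
\begin{equation}\label{eq:parseval}
    \abs{\nabla F}^2=\sum_{q,a}\abs{\partial_{q,a}F}^2,\qquad\ip{\nabla F,\Omega\nabla F}=\sum_{q,a}\omega(q)\abs{\partial_{q,a}F}^2.
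\end{equation}

\begin{lemma}\label{lem:momentum}
    If $F$ is smooth and has momentum $k$, then $\partial_{q,a}F$ has momentum $k-q$.
\end{lemma}
\begin{proof}
    Since $\tau_yw_{q,a}=e^{iq\cdot y}w_{q,a}$, the chain rule gives $\partial_{q,a}T_yF=e^{iq\cdot y}T_y\partial_{q,a}F$. The left side equals $e^{ik\cdot y}\partial_{q,a}F$.
\end{proof}

\subsection{The ground state representation}\label{sec:gsr}

Assume that $m=1$ and that $U$ is smooth. All eigenfunctions of $H$ are then smooth. Write $\psi=e^{-S}$ and $d\mu=\psi^2\,d\phi$. The unitary map $F\mapsto F\psi$ from $L^2(\mu)$ to $L^2(X)$ preserves momenta and transforms $H-E_0$ into
\begin{equation*}
    \cL=-\tfrac12\Delta+\nabla S\cdot\nabla.
\end{equation*}
The closed quadratic form $\cE$ of $\cL$ has the form core $C_c^\infty(X)$, and on its domain it is given by
\begin{equation*}
    \cE(F)=\frac12\int\abs{\nabla F}^2\,d\mu.
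\end{equation*}
We set $\cE(F)=\infty$ outside the domain, so that $\cE$ is lower semicontinuous on $L^2(\mu)$. If $F\in L^2(\mu)$ has momentum $k$, then $\cE(F)\geq\epsilon(k)\norm F_\mu^2$.

\subsection{Log-concavity}\label{sec:logconcave}

We use three classical facts. By H\"older's inequality, an average of log-convex functions is log-convex. By Pr\'ekopa's theorem \cite{Pre73}, if $\Phi$ is convex on a product of two Euclidean spaces, then $x\mapsto\int e^{-\Phi(x,y)}\,dy$ is log-concave. Finally, a sequence of convex functions on $X$ that has a finite limit on a dense set converges everywhere to a finite convex function \cite[Theorem 10.8]{Roc70}.

\section{The spectrum above a log-concave ground state}\label{sec:spectral}

This section turns bounds on the Hessian of $S$ into bounds on $\epsilon(k)$. We work in the setting of Subsection~\ref{sec:gsr}. The special form of $U$ plays no role here; it can be any smooth translation-invariant function on $X$ that tends to infinity.

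The first step is to estimate the energy of the derivatives of an eigenfunction.

\begin{lemma}\label{lem:bochner}
    Assume that $S''\geq c\Omega$ for some $c>0$. If $F$ is an eigenfunction of $\cL$ with eigenvalue $E$, then $\partial_{q,a}F\in L^2(\mu)$ for all $q,a$ and
    \begin{equation*}
        \sum_{q,a}\Big(\cE(\partial_{q,a}F)+c\,\omega(q)\norm{\partial_{q,a}F}_\mu^2\Big)\leq E\sum_{q,a}\norm{\partial_{q,a}F}_\mu^2.
    \end{equation*}
\end{lemma}
\begin{proof}
    The first claim holds because $F$ belongs to the domain of $\cE$. Differentiating the eigenvalue equation gives the pointwise identity
    \begin{equation*}
        \cL\nabla F+S''\nabla F=E\nabla F,
    \end{equation*}
    where $\cL$ acts on each component. For a smooth function $g$ and a real function $\chi\in C_c^\infty(X)$, integration by parts shows
    \begin{equation*}
        \cE(\chi g)=\operatorname{Re}\int\chi^2\,\bar g\,\cL g\,d\mu+\frac12\int\abs{\nabla\chi}^2\abs g^2\,d\mu.
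    \end{equation*}
    We apply this to $g=\partial_{q,a}F$ and sum over $q$ and $a$. Using $S''\geq c\Omega$, we obtain
    \begin{equation*}
        \sum_{q,a}\cE(\chi\,\partial_{q,a}F)+c\int\chi^2\ip{\nabla F,\Omega\nabla F}\,d\mu\leq\int\Big(E\chi^2+\frac12\abs{\nabla\chi}^2\Big)\abs{\nabla F}^2\,d\mu.
    \end{equation*}
    Let $\chi$ run through a sequence with $0\leq\chi\leq1$ such that $\chi\to1$ pointwise and $\nabla\chi\to0$ uniformly. The claim follows from dominated convergence, the lower semicontinuity of $\cE$ and \eqref{eq:parseval}.
\end{proof}

\begin{theorem}\label{thm:cone}
    If $S''\geq c\Omega$ for some $c>0$, then $\epsilon(k)\geq c\,\omega(k)$ for all $k\in\Lambda^\ast$.
\end{theorem}
\begin{proof}
    Let $k\neq0$ and let $F$ be an eigenfunction of $\cL$ with momentum $k$ and eigenvalue $\epsilon(k)$. By Lemma~\ref{lem:momentum} we have $\cE(\partial_{q,a}F)\geq\epsilon(k-q)\norm{\partial_{q,a}F}_\mu^2$. Thus Lemma~\ref{lem:bochner} yields
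    \begin{equation*}
        \sum_{q,a}\big(\epsilon(k-q)+c\,\omega(q)-\epsilon(k)\big)\norm{\partial_{q,a}F}_\mu^2\leq0.
    \end{equation*}
    As $k\neq0$, the function $F$ is not constant, so its derivatives do not all vanish. Hence there exists $q\neq0$ with
    \begin{equation}\label{eq:emission}
        \epsilon(k)\geq\epsilon(k-q)+c\,\omega(q).
    \end{equation}

    Starting from $k_0=k$, we apply \eqref{eq:emission} to $k_{j-1}$ and set $k_j=k_{j-1}-q_j$, as long as $k_{j-1}\neq0$. The numbers $\epsilon(k_j)$ are strictly decreasing and $\Lambda^\ast$ is finite. Therefore the procedure ends with $k_N=0$ for some $N$. Then $k=q_1+\dots+q_N$, and \eqref{eq:subadd} gives
    \begin{equation*}
        \epsilon(k)\geq c\sum_{j=1}^N\omega(q_j)\geq c\,\omega(k).\qedhere
    \end{equation*}
\end{proof}

\begin{remark}
    If one drops the terms $\cE(\partial_{q,a}F)$ in Lemma~\ref{lem:bochner}, one recovers the spectral gap estimate of \cite{BL76,BE85}, which is of order $1/L$ here. The constant in Theorem~\ref{thm:cone} is optimal, since for $U=\frac12c^2\abs{\Omega\phi}^2$ one has $S''=c\Omega$ and $\epsilon(k)=c\,\omega(k)$.
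\end{remark}

A matching upper bound follows from Feynman's trial state \cite{Fey54} and the Cram\'er--Rao inequality.

\begin{proposition}\label{prop:upper}
    If $c\Omega\leq S''\leq\Omega$ for some $c>0$, then $\epsilon(k)\leq\omega(k)$ for all $k\in\Lambda^\ast$.
\end{proposition}
\begin{proof}
    Let $k\neq0$, $w=w_{k,1}$ and $F(\phi)=\ip{w,\phi}$. The measure $\mu$ has Gaussian tails and $\nabla S$ grows at most linearly. Hence $F$ belongs to the domain of $\cE$ and the following integrations by parts are justified:
    \begin{gather*}
        1=\int\partial_{k,1}F\,d\mu=2\int F\,\partial_{k,1}S\,d\mu,\\
        2\int\abs{\partial_{k,1}S}^2\,d\mu=\int\ip{w,S''w}\,d\mu\leq\omega(k).
    \end{gather*}
    By the Cauchy--Schwarz inequality, $1\leq2\omega(k)\norm F_\mu^2$. Since $F$ has momentum $k$ and $\cE(F)=\frac12$, the claim follows.
\end{proof}

\section{Convexity from quantum fluctuations}\label{sec:convexity}

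We now verify the hypotheses of the previous section for potentials that are convex on average. The strategy is to show that the bounds $c\Omega\leq S''\leq\Omega$ are reproduced by the semigroup $e^{-tH}$ after a fixed time $\delta$, although they may fail at intermediate times.

In this section $m=1$, and $V$ is smooth and convex on average with parameters $(1,\kappa,\nu,R)$. In particular, $-b^2\leq U''\leq\Omega^2\leq b^2$. We fix the constants
\begin{equation}\label{eq:constants}
    \theta=\frac\kappa{12},\qquad\delta=\frac1b\sqrt{\frac\theta8},\qquad\alpha=1000\,R^2\sqrt{\frac d{\kappa^3}}.
\end{equation}
They satisfy $2b\delta\leq1$ and, since $16\sqrt2\cdot12^{3/2}<1000$,
\begin{equation}\label{eq:alpha}
    \frac{4R^2}{\theta\delta}\leq\alpha.
\end{equation}

Let $S_0$ be a smooth function on $X$ with $c\Omega\leq S_0''\leq\Omega$ for some $c>0$, and define $S_t$ by $e^{-S_t}=e^{-tH}e^{-S_0}$. If $B$ is a standard Brownian motion in $X$, the Feynman--Kac formula reads
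\begin{equation}\label{eq:FK}
    e^{-S_t(\phi)}=\E\exp\Big(-\int_0^tU(\phi+B_r)\,dr-S_0(\phi+B_t)\Big).
\end{equation}
By local parabolic regularity, $(t,\phi)\mapsto S_t(\phi)$ is smooth on $[0,\infty)\times X$. It solves
\begin{equation}\label{eq:HJ}
    \partial_tS_t=\tfrac12\Delta S_t-\tfrac12\abs{\nabla S_t}^2+U.
\end{equation}
We begin with a rough bound that holds at all intermediate times.

\begin{lemma}\label{lem:apriori}
    For $0\leq t\leq\delta$ we have $-2b\leq S_t''\leq2b$.
\end{lemma}
\begin{proof}
    For every path of $B$, the function $\phi\mapsto\int_0^tU(\phi+B_r)\,dr+S_0(\phi+B_t)$ has Hessian at most $tb^2+b\leq2b$. By \eqref{eq:FK}, $\exp(b\abs\phi^2-S_t(\phi))$ is an average of log-convex functions. This proves the upper bound.

    For the lower bound, let $t>0$ and $h=t/N$. Replace the time integral in \eqref{eq:FK} by a Riemann sum. By dominated convergence, $e^{-S_t(\phi_0)}$ is the limit as $N\to\infty$ of constant multiples of $\int e^{-\Phi}\,d\phi_1\cdots d\phi_N$, where
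    \begin{equation*}
        \Phi(\phi_0,\dots,\phi_N)=\sum_{j=1}^N\Big(\frac{\abs{\phi_j-\phi_{j-1}}^2}{2h}+hU(\phi_j)\Big)+S_0(\phi_N).
    \end{equation*}
    Given $v_0,\dots,v_N\in X$, let $I=h^{-1}\sum_{j=1}^N\abs{v_j-v_{j-1}}^2$. Then $\abs{v_j}^2\leq2\abs{v_0}^2+2tI$ for all $j$. The second derivative of $\Phi$ in the direction $(v_0,\dots,v_N)$ is therefore at least
    \begin{equation*}
        I-hb^2\sum_{j=1}^N\abs{v_j}^2\geq(1-2t^2b^2)I-2tb^2\abs{v_0}^2\geq-b\abs{v_0}^2.
    \end{equation*}
    Thus $\Phi+\frac b2\abs{\phi_0}^2$ is convex. By Pr\'ekopa's theorem, so is $S_t+\frac b2\abs{\,\cdot\,}^2$.
\end{proof}

Fix a starting point $\phi_0\in X$ and let $(\phi_s)_{0\leq s\leq\delta}$ be the solution of
\begin{equation}\label{eq:SDE}
    d\phi_s=-\nabla S_{\delta-s}(\phi_s)\,ds+dB_s.
\end{equation}
By Lemma~\ref{lem:apriori}, the drift is $2b$-Lipschitz, so the solution exists and is unique both pathwise and in law. We write $A_s=S_{\delta-s}''(\phi_s)$. The next identity is the completion of the square from linear--quadratic control theory; compare \cite{Bis76}.

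\begin{lemma}\label{lem:control}
    Let $(u_s)_{0\leq s\leq\delta}$ be an adapted process in $X$ with continuously differentiable paths, deterministic initial value $u_0$ and uniformly bounded derivative $\dot u$. Then
    \begin{align*}
        \ip{u_0,S_\delta''(\phi_0)u_0}
        &=\E\ip{u_\delta,S_0''(\phi_\delta)u_\delta}\\
        &\quad+\E\int_0^\delta\Big(\abs{\dot u_s}^2+\ip{u_s,U''(\phi_s)u_s}-\abs{\dot u_s+A_su_s}^2\Big)\,ds.
    \end{align*}
\end{lemma}
\begin{proof}
    Differentiating \eqref{eq:HJ} twice, we find
    \begin{equation*}
        \partial_tS_t''=\tfrac12\Delta S_t''-\nabla S_t\cdot\nabla S_t''-(S_t'')^2+U''.
    \end{equation*}
    By It\^o's formula, $A_s-\int_0^s(A_r^2-U''(\phi_r))\,dr$ is a local martingale. Hence so is
    \begin{equation*}
        \ip{u_s,A_su_s}-\int_0^s\Big(2\ip{\dot u_r,A_ru_r}+\abs{A_ru_r}^2-\ip{u_r,U''(\phi_r)u_r}\Big)\,dr.
    \end{equation*}
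    This process is bounded by Lemma~\ref{lem:apriori}, and thus a martingale. It remains to take expectations at $s=0$ and $s=\delta$ and to write $2\ip{\dot u,Au}+\abs{Au}^2=\abs{\dot u+Au}^2-\abs{\dot u}^2$.
\end{proof}

To make use of the convexity on average, we compare the law of $\phi_s$ with its translates. The argument is the coupling by change of measure behind the shift Harnack inequality of \cite{Wan14}. The bound depends neither on $\phi_0$ nor on the dimension of $X$.

\begin{lemma}\label{lem:shift}
    Let $0<s\leq\delta$ and $v\in X$. There is a random variable $Z\geq0$ with $\E Z=1$ and $\E Z^2\leq\exp(4\abs v^2/s)$ such that
    \begin{equation*}
        \E f(\phi_s+v)=\E[Zf(\phi_s)]
    \end{equation*}
    for all bounded measurable functions $f$ on $X$.
\end{lemma}
\begin{proof}
    For $0\leq r\leq s$ let $\tilde\phi_r=\phi_r-\frac rsv$ and
    \begin{equation*}
        g_r=\nabla S_{\delta-r}(\tilde\phi_r)-\nabla S_{\delta-r}(\phi_r)-\frac vs.
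    \end{equation*}
    Then $\abs{g_r}\leq(2br+1)\abs v/s\leq2\abs v/s$. The process $\tilde\phi$ starts at $\phi_0$ and solves \eqref{eq:SDE} with $B$ replaced by $\tilde B_r=B_r+\int_0^rg$. Let
    \begin{equation*}
        Z=\exp\Big(-\int_0^s\ip{g_r,dB_r}-\frac12\int_0^s\abs{g_r}^2\,dr\Big).
    \end{equation*}
    By Girsanov's theorem, $\E Z=1$ and $\tilde B$ is a Brownian motion under the measure with density $Z$. By uniqueness in law, $\E f(\phi_s+v)=\E[Zf(\tilde\phi_s+v)]=\E[Zf(\phi_s)]$. Finally, $Z^2$ is the product of the corresponding exponential martingale for $2g$ and the factor $\exp(\int_0^s\abs{g_r}^2\,dr)\leq\exp(4\abs v^2/s)$.
\end{proof}

\begin{lemma}\label{lem:average}
    For all $x\in\Lambda$ and $\theta\delta\leq s\leq\delta$ we have
    \begin{equation*}
        \E\,V''(D\phi_s(x))+\nu\geq y,\qquad\text{where }y=\max\Big\{\kappa+\nu-2\sqrt{e^\alpha-1},\ \tfrac12\kappa^2e^{-\alpha}\Big\}.
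    \end{equation*}
\end{lemma}
\begin{proof}
    Fix a unit vector $z\in\R^{nd}$ and let $f(\phi)=\ip{z,V''(D\phi(x))z}+\nu$. Then $0\leq f\leq2$. For $\zeta=(\zeta_1,\dots,\zeta_d)\in\R^{nd}$ consider the function on $\Lambda$ that equals $\zeta_i$ at $x+e_i$ for each $i$ and vanishes elsewhere, and let $v_\zeta\in X$ be obtained from it by subtracting its mean. We have $Dv_\zeta(x)=\zeta$ and $\abs{v_\zeta}\leq\abs\zeta$. By condition (ii) of Definition~\ref{def:class},
    \begin{equation}\label{eq:average}
        \kappa+\nu\leq\int\E f(\phi_s+v_\zeta)\,d\pi(\zeta).
    \end{equation}
    If $\abs\zeta\leq R$, then Lemma~\ref{lem:shift} and \eqref{eq:alpha} give $\E f(\phi_s+v_\zeta)=\E[Zf(\phi_s)]$ with $\E Z=1$ and $\E Z^2\leq e^\alpha$. By the Cauchy--Schwarz inequality,
    \begin{equation*}
        \E[Zf(\phi_s)]\leq\E f(\phi_s)+2\sqrt{e^\alpha-1}\qquad\text{and}\qquad\E[Zf(\phi_s)]\leq\big(2e^\alpha\,\E f(\phi_s)\big)^{1/2}.
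    \end{equation*}
    Inserting these two bounds into \eqref{eq:average} gives $\E f(\phi_s)\geq y$.
\end{proof}

We can now show that the Hessian bounds are reproduced at time $\delta$. With $y$ as in Lemma~\ref{lem:average}, let
\begin{equation*}
    \gamma=(1-\theta)^2y-(1+\theta)\nu.
\end{equation*}

\begin{proposition}\label{prop:step}
    If $c>0$, $2c^2\leq\gamma$ and $c\Omega\leq S_0''\leq\Omega$, then $c\Omega\leq S_\delta''\leq\Omega$.
\end{proposition}
\begin{proof}
    Fix $\phi_0,u_0\in X$. For the upper bound, we apply Lemma~\ref{lem:control} to $u_s=e^{-s\Omega}u_0$ and use $U''\leq\Omega^2$:
    \begin{equation*}
        \ip{u_0,S_\delta''(\phi_0)u_0}\leq\ip{u_\delta,\Omega u_\delta}+2\int_0^\delta\abs{\Omega u_s}^2\,ds=\ip{u_0,\Omega u_0}.
    \end{equation*}

    For the lower bound, let $u$ be the pathwise solution of $\dot u_s=-A_su_s$ with initial value $u_0$. It is adapted, and its derivative is bounded by Lemma~\ref{lem:apriori}. Write $\xi_s=u_s-u_0$ and $I=\int_0^\delta\abs{\dot u_s}^2\,ds$, so that $\abs{\xi_s}^2\leq\delta I$. Lemma~\ref{lem:control} gives
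    \begin{equation}\label{eq:value}
        \ip{u_0,S_\delta''(\phi_0)u_0}=\E I+\E\ip{u_\delta,S_0''(\phi_\delta)u_\delta}+\E\int_0^\delta\ip{u_s,U''(\phi_s)u_s}\,ds.
    \end{equation}
    For the second term we use the assumption on $S_0$ and Young's inequality:
    \begin{equation}\label{eq:terminal}
    \begin{split}
        \ip{u_\delta,S_0''(\phi_\delta)u_\delta}
        &\geq c\ip{u_0,\Omega u_0}+2c\ip{\Omega u_0,\xi_\delta}\\
        &\geq c\ip{u_0,\Omega u_0}-2c^2\delta\abs{\Omega u_0}^2-\tfrac12I.
    \end{split}
    \end{equation}

    To estimate the third term, note that if $0\leq Q\leq2$ is a symmetric matrix and $p,r\in\R^{nd}$, then
    \begin{align*}
        \ip{p+r,Q(p+r)}&\geq(1-\theta)\ip{p,Qp}-\frac2\theta\abs r^2,\\
        \nu\abs{p+r}^2&\leq(1+\theta)\nu\abs p^2+\frac2\theta\abs r^2.
    \end{align*}
    We take $Q=Q_{s,x}=V''(D\phi_s(x))+\nu$, $p=Du_0(x)$ and $r=D\xi_s(x)$, subtract the second inequality from the first and sum over $x$. In view of \eqref{eq:hessU} and $\abs{D\xi_s}^2\leq b^2\delta I$, this yields
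    \begin{equation*}
        \ip{u_s,U''(\phi_s)u_s}\geq(1-\theta)\sum_{x\in\Lambda}\ip{Du_0(x),Q_{s,x}Du_0(x)}-(1+\theta)\nu\abs{\Omega u_0}^2-\frac{4b^2\delta}\theta I.
    \end{equation*}
    The vector $u_0$ is deterministic, so the expectation of the sum only involves $\E Q_{s,x}$. This matrix is non-negative for all $s$, and by Lemma~\ref{lem:average} it is at least $y$ for $s\geq\theta\delta$. Since $4b^2\delta^2/\theta=\frac12$, we arrive at
    \begin{equation}\label{eq:running}
        \E\int_0^\delta\ip{u_s,U''(\phi_s)u_s}\,ds\geq\gamma\delta\abs{\Omega u_0}^2-\tfrac12\E I.
    \end{equation}
    Combining \eqref{eq:value}, \eqref{eq:terminal} and \eqref{eq:running}, we obtain
    \begin{equation*}
        \ip{u_0,S_\delta''(\phi_0)u_0}\geq c\ip{u_0,\Omega u_0}+(\gamma-2c^2)\delta\abs{\Omega u_0}^2\geq c\ip{u_0,\Omega u_0}.\qedhere
    \end{equation*}
\end{proof}

\begin{theorem}\label{thm:hessian}
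    Assume that one of the following holds:
    \begin{enumerate}[(a)]
        \item $\alpha\leq\kappa^2/100$ and $c=\frac13\sqrt\kappa$,
        \item $\nu\leq\frac18\kappa^2e^{-\alpha}$ and $c=\frac13\kappa e^{-\alpha/2}$.
    \end{enumerate}
    Then the ground state $\psi=e^{-S}$ of $H$ satisfies $c\Omega\leq S''\leq\Omega$.
\end{theorem}
\begin{proof}
    We first check that $2c^2\leq\gamma$. Recall that $\kappa,\nu\leq1$ and $\theta=\kappa/12$. In case (a) we have $e^\alpha-1\leq\kappa^2/64$, hence $y\geq\frac34\kappa+\nu$ and
    \begin{equation*}
        \gamma\geq(1-2\theta)\big(\tfrac34\kappa+\nu\big)-(1+\theta)\nu=\tfrac34(1-2\theta)\kappa-3\theta\nu\geq\tfrac38\kappa\geq2c^2.
    \end{equation*}
    In case (b) we have $y\geq\frac12\kappa^2e^{-\alpha}\geq4\nu$, hence
    \begin{equation*}
        \gamma\geq\big(\tfrac56-\tfrac{13}{48}\big)y\geq\tfrac14\kappa^2e^{-\alpha}\geq2c^2.
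    \end{equation*}

    Let $S_0(\phi)=\frac12\ip{\phi,\Omega\phi}$. Since $c\leq1$, Proposition~\ref{prop:step} and induction show that $c\Omega\leq S_{j\delta}''\leq\Omega$ for all integers $j\geq0$. By the spectral theorem, $e^{j\delta E_0}e^{-S_{j\delta}}$ converges in $L^2(X)$ to a positive multiple of $\psi$. Along a subsequence, $S_{j\delta}-j\delta E_0$ thus converges almost everywhere to $S$ plus a constant. By the last fact recalled in Subsection~\ref{sec:logconcave} and the continuity of $S$, the functions $S-cS_0$ and $S_0-S$ are convex.
\end{proof}

\begin{remark}
    The error terms in the proof of Proposition~\ref{prop:step} are all of order $\abs{\Omega u_0}^2$ or $I$, and none is of order $\abs{u_0}^2$. This is where we use that $U$ depends only on the lattice gradient, and it is the reason why a single time scale $\delta$ suffices for all wavelengths. The one-step integration in \cite{CDM09} exploits the gradient structure in a similar way.
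\end{remark}

\section{Landau's criterion}\label{sec:landau}

We return to general masses and to potentials of class $C^2$, and combine the results of the two preceding sections.

\begin{theorem}\label{thm:main}
    Let $d,n\geq1$ and $m>0$, let $V\in C^2(\R^{nd})$ be convex on average with parameters $(K,\kappa,\nu,R)$, and let
    \begin{equation*}
        \alpha=1000\,K^2R^2\sqrt{\frac{dm}{\kappa^3}}.
    \end{equation*}
    Assume that one of the following holds:
    \begin{enumerate}[(a)]
        \item $\displaystyle\alpha\leq\frac{\kappa^2}{100K^2}$ and $\displaystyle v=\frac13\sqrt{\frac\kappa m}$,
        \item $\displaystyle\nu\leq\frac{\kappa^2e^{-\alpha}}{8K}$ and $\displaystyle v=\frac{\kappa e^{-\alpha/2}}{3\sqrt{mK}}$.
    \end{enumerate}
    Then for every $L\geq2$ and every $k\in\Lambda^\ast$,
    \begin{equation*}
        v\,\omega(k)\leq\epsilon(k)\leq\sqrt{\frac Km}\,\omega(k).
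    \end{equation*}
    Condition (a) holds for all sufficiently small $m$. If $V$ is convex, one can take $\nu=0$, and then condition (b) holds for all $m$.
\end{theorem}
\begin{proof}
    Let $V_r$ be the convolution of $V$ with an even smooth probability density supported in the ball of radius $r$. Then $V_r$ is smooth and convex on average with the same parameters, and $\abs{V_r-V}\leq Kr^2/2$ by Taylor's formula. Replacing $V$ by $V_r$ changes each $\epsilon(k)$ by at most $\abs\Lambda Kr^2$. Since we can let $r\to0$ for fixed $L$, we may assume that $V$ is smooth.

    Let $\ell=(mK)^{-1/4}$. The substitution $\phi\mapsto\ell\phi$ commutes with translations. It transforms $H$ into $\sqrt{K/m}\,\tilde H$, where $\tilde H$ is the Hamiltonian with mass $1$ and potential $\tilde V(\eta)=\sqrt{m/K}\,V(\ell\eta)$. As $\tilde V''(\eta)=K^{-1}V''(\ell\eta)$, this potential is convex on average with parameters
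    \begin{equation*}
        \big(1,\ \kappa/K,\ \nu/K,\ (mK)^{1/4}R\big).
    \end{equation*}
    For these parameters, the constant $\alpha$ in \eqref{eq:constants} is the one in the statement, and (a) and (b) become the two cases of Theorem~\ref{thm:hessian} with $c=v\sqrt{m/K}$. Hence the ground state $e^{-S}$ of $\tilde H$ satisfies $c\Omega\leq S''\leq\Omega$. The claim follows from Theorem~\ref{thm:cone} and Proposition~\ref{prop:upper}.
\end{proof}

To put this into the form used by Landau, represent each $k\in\Lambda^\ast$ by a point of $(-\pi,\pi]^d$. Let $P=(P_1,\dots,P_d)$ be the momentum operator, which acts as multiplication by $k$ on functions with momentum $k$.

\begin{corollary}\label{cor:landau}
    Under the assumptions of Theorem~\ref{thm:main}, the following hold for every $L\geq2$.
    \begin{enumerate}[(i)]
        \item $H-E_0\geq\frac2\pi v\abs P$. In particular, $\psi$ is a ground state of $H-V_0\cdot P$ for every velocity $V_0\in\R^d$ with $\abs{V_0}\leq\frac2\pi v$.
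        \item For all $t>0$, $1\leq i\leq d$ and integers $j\geq1$,
        \begin{equation*}
            \big\lVert(1-T_{e_i})^je^{-t(H-E_0)}\big\rVert\leq\Big(\frac j{evt}\Big)^j.
        \end{equation*}
    \end{enumerate}
\end{corollary}
\begin{proof}
    It suffices to check both statements on the subspace of momentum $k$. Statement (i) follows from $\omega(k)\geq\frac2\pi\abs k$. In (ii), the norm on this subspace is at most $\omega(k)^je^{-tv\omega(k)}$, and $\sup_{r\geq0}r^je^{-tvr}=(j/(evt))^j$.
\end{proof}

\begin{remark}
    The joint spectral measure of $(H-E_0,P)$ in any vector is supported in the closed set $\{(E,k):E\geq v\,\omega(k)\}$, which does not depend on $L$. The same is therefore true of every weak limit of such measures as $L\to\infty$, so the lower bound carries over to the dynamical structure factors of all observables in the thermodynamic limit. Part (ii) of Corollary~\ref{cor:landau} bounds the spatial differences of all orders of imaginary-time correlation functions, again uniformly in $L$.
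\end{remark}

\begin{remark}
    For a potential as in Example~\ref{ex:flat} that vanishes near the origin, every term of the Taylor expansion of $U$ at the undeformed crystal is zero. The positive critical velocity is then entirely due to zero-point motion. Our lower bound is exponentially small in $\sqrt m$ for heavy particles, and we do not claim that this dependence is optimal. For the potentials of Example~\ref{ex:wells} and light particles, the two bounds in Theorem~\ref{thm:main} differ only by the factor $3\sqrt{K/\kappa}$.
\end{remark}

\end{document}
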